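\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\setlist{itemsep=0pt,topsep=3pt,parsep=2pt}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{$(2k+1)$-connected tournaments with linear minimum semidegree are $k$-linked}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is $k$-linked if any $k$ disjoint ordered pairs of distinct vertices can be joined by vertex-disjoint paths. Zhou and Yan proved that a $(2k+1)$-connected semicomplete digraph is $k$-linked if its minimum out-degree is at least $7k^2+36k$, and that a condition on the out-degree alone must be quadratic. We prove that minimum semidegree $300k$ suffices, and that this degree is needed only at the vertices to be linked. The connectivity is best possible, and so is the order of the degree bound. More generally, if at most $s\le k$ vertices have in-degree below $300k$, then minimum out-degree $14sk+300k$ suffices. A family of tournaments shows that the order $sk$ cannot be lowered.
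\end{abstract}

\section{Introduction}

A digraph is \textbf{$k$-connected} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are removed. By Menger's Theorem, any two disjoint $k$-sets in such a digraph are joined by $k$ disjoint paths, but we have no control over how the ends are paired. A digraph is \textbf{$k$-linked} if, for all distinct vertices $x_1,\ldots,x_k,y_1,\ldots,y_k$, it has disjoint paths $P_1,\ldots,P_k$ with $P_i$ going from $x_i$ to $y_i$.

For undirected graphs, Bollob\'as and Thomason \cite{BT} showed that linear connectivity forces $k$-linkedness. Thomas and Wollan \cite{TW} then proved that connectivity $2k$ is enough once the average degree is at least $10k$. For general digraphs, no amount of connectivity forces even $2$-linkedness \cite{T91}.

Positive results do hold for \textbf{tournaments}, the orientations of complete graphs, and for \textbf{semicomplete} digraphs, in which any two vertices are joined by at least one arc. Thomassen \cite{T84} proved that sufficiently connected tournaments are $k$-linked. The required connectivity was lowered to $O(k\log k)$ by K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP}, and to $452k$ by Pokrovskiy \cite{P}. Better constants appear in \cite{BJ,MRWY}, and Zhou and Gao \cite{ZG} recently obtained a linear bound for digraphs of bounded independence number. Write $\delta^+(D)$ and $\delta^-(D)$ for the minimum out-degree and in-degree of $D$, and $\delta^0(D)$ for the smaller of the two, the \textbf{minimum semidegree}. Two analogues of the Thomas--Wollan theorem have been proposed, by Pokrovskiy and by Gir\~ao, Popielarz and Snyder.

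\begin{conjecture}\label{conj1}
\cite{P} For each $k$, all $2k$-connected tournaments of sufficiently large minimum semidegree are $k$-linked.
\end{conjecture}

\begin{conjecture}\label{conj2}
\cite{GPS} For some constant $C$, all $(2k+1)$-connected tournaments $T$ with $\delta^+(T)\ge Ck$ are $k$-linked.
\end{conjecture}

Zhou and Yan disproved the first in \cite{ZY1} and the second in \cite{ZY2}. On the positive side, connectivity $2k+1$ was shown to suffice with minimum out-degree $O(k^{31})$ in \cite{GPS}, and with $O(k^4)$ in \cite{ZY1}. These bounds were superseded by the following theorem.

\begin{theorem}\label{zy}
\cite{ZY2} A $(2k+1)$-connected semicomplete digraph $D$ is $k$-linked if $\delta^+(D)\ge 7k^2+36k$. For $k\ge42$, this bound cannot be replaced by $(k^2+11k)/26$, even for tournaments.
\end{theorem}

Linear degree conditions were known at higher connectivity: Zhou, Bang-Jensen and Yan \cite{ZBY} proved that connectivity $3k$ and minimum out-degree $22k$ suffice. Our main result is that a linear condition already works at connectivity $2k+1$, provided that it is placed on the semidegree, as in Conjecture \ref{conj1}.

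\begin{theorem}\label{main1}
Every $(2k+1)$-connected semicomplete digraph $D$ with $\delta^0(D)\ge300k$ is $k$-linked.
\end{theorem}

By the counterexamples in \cite{ZY1}, the connectivity cannot be lowered to $2k$, whatever the semidegree. We have not optimized the constant $300$. It cannot be less than $5/2$, since for even $k\ge6$ there are $(5k/2-1)$-connected tournaments that are not $k$-linked \cite{GPS}.

So the quadratic term in Theorem \ref{zy} is caused by vertices of small in-degree. The next two theorems show that each such vertex costs $\Theta(k)$ in the out-degree, until the quadratic bound is reached.

\begin{theorem}\label{main2}
Let $k,s,d$ be positive integers with $11\le s\le k/2$. There is a $(2k+1)$-connected tournament $T$ with $\delta^+(T)\ge k(s-2)/4$ that is not $k$-linked, and in which at most $s$ vertices have in-degree less than $d$.
\end{theorem}

\begin{theorem}\label{main3}
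Let $0\le s\le k$ be integers, and let $x_1,\ldots,x_k,y_1,\ldots,y_k$ be distinct vertices of a $(2k+1)$-connected semicomplete digraph $D$. Suppose that every $x_i$ has out-degree at least $14sk+300k$, and that one of the following holds:
\begin{itemize}
\item[(a)] every $y_i$ has in-degree at least $300k$;
\item[(b)] at most $s$ vertices of $D$ have in-degree less than $300k$.
\end{itemize}
Then $D$ has disjoint paths from $x_i$ to $y_i$ for $i=1,\ldots,k$.
\end{theorem}

Case (a) with $s=0$ implies Theorem \ref{main1}, and it restricts only the out-degrees of the $x_i$ and the in-degrees of the $y_i$. Next, consider the $(2k+1)$-connected semicomplete digraphs with at most $s$ vertices of in-degree below $300k$. By Theorems \ref{zy}, \ref{main2} and \ref{main3}, the minimum out-degree that forces them to be $k$-linked is
\[
\Theta\big(k\min\{s,k\}\big)\qquad\text{for all } s\ge11 \text{ and } k\ge22.
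\]
Theorem \ref{zy} is needed here only for $s>k$.

As in \cite{GPS,ZY2}, we use one surplus path to release vertices from a path system. Releasing them one after another with that single path leads to a quadratic bound. To avoid this, we let a fixed proportion of the $x_i$ and $y_i$ join paths of the system in the middle. Each of them leaves a piece of a path unused, and that piece can release further vertices. We keep track of all these changes through the dual solution of one minimum-cost flow problem.

Section 2 fixes the notation. Section 3 gives the construction for Theorem \ref{main2}, and Section 4 contains the tools for Theorem \ref{main3} and its proof.

\section{Basic terminology}

We follow \cite{BG}, and write $[n]=\{1,\ldots,n\}$. Digraphs are finite and have no loops or parallel arcs. If $uv$ is an arc, we write $u\to v$ and say that $u$ \textbf{dominates} $v$. We write $A\Rightarrow B$ if every vertex of $A$ dominates every vertex of $B$. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$. The subdigraph induced by $S$ is $D\langle S\rangle$, and $D\setminus S$ is obtained by deleting $S$.

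Paths are directed, and \textbf{disjoint} means vertex-disjoint. The vertices of a path other than its ends are \textbf{interior}. When the path containing $v$ is understood, $v^-$ and $v^+$ denote the predecessor and the successor of $v$ on it. A closed interval $[a,b]$ is \textbf{strictly left} of $[a',b']$ if $b<a'$.

A \textbf{network} is a digraph with a source $\sigma$ and a sink $\tau$, in which each vertex has a capacity (a positive integer or $\infty$) and a non-negative integer cost per unit of flow. Arcs have infinite capacity and no cost. A vertex is \textbf{saturated} if the flow through it equals its capacity.

\section{Counterexamples}

The construction uses a layered bottleneck, as does the one in \cite{ZY2}. Here only $s$ vertices are allowed to have small in-degree.

\begin{proof}[Proof of Theorem \ref{main2}]
Put $a=k-s$, $l=\lfloor(s-1)/2\rfloor$ and $n=\max\{d,al\}$. Then $al\ge k(s-2)/4$, and $al\ge5k/2\ge2k+1$. Let $L$ and $R$ be two copies of the tournament on $\mathbb Z_{2n+1}$ in which $i$ dominates $i+1,\ldots,i+n$. This tournament is $n$-connected, because after fewer than $n$ deletions the remaining vertices form a cycle in their cyclic order.

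The tournament $T$ consists of $L$, $R$, a set $Z$ of size $s+2$, the sets $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_k\}$, and the layers $W^t=\{w^t_1,\ldots,w^t_a\}$ for $t\in[l]$. Let $W$ be the union of the layers. Put $X_1=\{x_1,\ldots,x_a\}$ and $X_2=X\setminus X_1$, and define $Y_1,Y_2$ likewise. Fix $n$-sets $L'\subseteq L$ and $R'\subseteq R$, and distinct vertices $w_i^0\in L$ and $w_i^{l+1}\in R$ for $i\in[a]$. The arcs satisfy the following rules and are otherwise arbitrary.
\begin{itemize}
\item[(A1)] Each $w_i^0w_i^1\cdots w_i^{l+1}$ is a path. Every other arc between two of the sets $L,W^1,\ldots,W^l,R$ goes from the later set to the earlier one.
\item[(A2)] $L\Rightarrow Z\Rightarrow W\cup R$.
\item[(A3)] Outside $X\cup Y$, the vertices of $X_1$ have out-neighbourhood $L'$, those of $X_2$ have out-neighbourhood $W$, those of $Y_1$ have in-neighbourhood $R'$, and those of $Y_2$ have in-neighbourhood $Z$.
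\item[(A4)] $Y_1\Rightarrow Y_2$, $y_i\to x_i$ for all $i$, and $x_i\to y_j$ for $i\ne j$.
\end{itemize}
Every vertex outside $Y_2$ has at least $n$ in-neighbours in $L\cup R$, and every vertex outside $X_2$ has at least $n$ out-neighbours there. Since $X_2\Rightarrow W$ and $|W|=al$, the degree conditions hold.

\begin{claim}
$T$ is $(2k+1)$-connected.
\end{claim}
\begin{proof}
There are $2k+2$ disjoint paths from $L$ to $R$: the $a$ paths in (A1), $s+2$ paths through $Z$, and $k$ paths through the arcs $x_iy_{i+1}$, with indices modulo $k$. Their ends can be chosen distinct because $|L\setminus L'|=|R\setminus R'|\ge2k+2$. Now let $|S|\le2k$. Both $L\setminus S$ and $R\setminus S$ are strong, one of these paths avoids $S$, and there is an arc from $R\setminus S$ to $L\setminus S$. So $(L\cup R)\setminus S$ lies in one strong component $K$ of $T\setminus S$.

In $T\setminus S$, every vertex outside $X_2$ has an out-neighbour in $K$, and every vertex outside $Y_2$ has an in-neighbour in $K$. In $T$, a vertex of $X_2$ has $al>2k$ out-neighbours in $W$, and a vertex of $Y_2$ has $(k-1)+a+(s+2)=2k+1$ in-neighbours outside $Y_2$. Hence $K=T\setminus S$.
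\end{proof}

Suppose that $T$ has disjoint paths from $x_i$ to $y_i$ for $i\in[k]$. Each of the $s$ paths to $Y_2$ meets $Z$, so at least $a-2$ paths from $X_1$ avoid $Z$. These go from $L'$ to $R'$, and so each of them meets every layer. At most $2l<s$ vertices of $W$ are left. But each of the $s$ paths from $X_2$ has its second vertex in $W$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main3}}

\subsection{Preliminaries}

We use Menger's Theorem in the form given in the introduction, together with the integral max-flow min-cut theorem. The first lemma is the usual optimality condition for minimum-cost flows.

\begin{lemma}\label{dual}
In a network with costs $w$, take an integral flow of minimum cost among the flows of its value. Then there are integers $\alpha(v),\beta(v)$, for all vertices $v$, such that
\begin{itemize}
\item[(i)] $\alpha(v)\le\beta(u)$ for every arc $uv$, with equality if $uv$ carries flow;
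\item[(ii)] $\beta(v)\ge\alpha(v)+w(v)$, with equality if $v$ is not saturated.
\end{itemize}
\end{lemma}
\begin{proof}
Split each vertex $v$ into an arc $v'v''$ with the capacity and cost of $v$, and replace each arc $uv$ by $u''v'$. The residual network has no negative cycle. So there is an integer potential $\pi$ that increases along each residual arc by at most the cost of that arc (see \cite[Chapter 9]{AMO}). Put $\alpha(v)=\pi(v')$ and $\beta(v)=\pi(v'')$. This gives (i), and it gives (ii) at the vertices that carry flow. Any other vertex satisfies $\beta(v)\le\alpha(v)+w(v)$, and raising $\beta(v)$ to equality preserves (i).
\end{proof}

The second lemma is a version of the lemma on nearly in-dominating vertices from \cite{ZBY,ZY2}.

\begin{lemma}\label{king}
Let $u$ be a vertex of a tournament, and let $K$ be a set of more than $2m$ other vertices, each of out-degree at least $d^+(u)$. Then some $b\in K$ dominates $u$ or satisfies $|N^+(b)\cap N^-(u)|>m$.
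\end{lemma}
\begin{proof}
We may assume that $\{u\}\Rightarrow K$. Choose $b\in K$ with at least $m$ in-neighbours in $K$. These vertices and $b$ lie in $N^+(u)\setminus N^+(b)$. Since $d^+(b)\ge d^+(u)$, the set $N^+(b)\setminus N^+(u)$ also has more than $m$ vertices, and they all dominate $u$.
\end{proof}

\subsection{Construction of the linkage}

The case $k=1$ is trivial, so let $k\ge2$. We often use $k+1\le3k/2$. Put $X=\{x_1,\ldots,x_k\}$, $Y=\{y_1,\ldots,y_k\}$ and $H=D\setminus(X\cup Y)$. Fix a spanning tournament $T$ of $H$, and list its vertices by non-decreasing out-degree in $T$. Let $U$ be the set of the first $k+1$ vertices and $U'$ the set of the last $k+1$.

\medskip\noindent\textbf{Sketch of proof.}
In Step 1, a minimum-cost flow gives a system of disjoint paths, called lanes. It also gives each vertex an interval, such that a vertex dominates everything strictly to its left, much as in a path decomposition \cite{FS}. Step 2 shows that we may treat suitable vertices as if they dominated all of $U$, or were dominated by all of $U'$. It then remains to release a neighbour for each terminal that is not attached to a lane. We choose these neighbours in Steps 3 and 4, and reroute the lanes around them in Step 5.

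\medskip\noindent\textbf{Step 1. The lanes.}
Fix $u'\in U'$. Since $D\setminus X$ is $(k+1)$-connected, it has a family $\mathcal Q$ of $k+1$ disjoint paths from $U$ to $Y\cup\{u'\}$. On the path ending at $y_i$, let $z_i$ be the last vertex that has in-degree at least $300k$ in $D$ or belongs to $U$. Let $Z$ be the set of vertices of $H$ on the subpaths from $z_i$ to $y_i$, $i\in[k]$, and put $V=V(H)\setminus Z$. In case (a) we have $z_i=y_i$ and $Z=\emptyset$. In case (b) the successor of each vertex of $Z$ has in-degree less than $300k$. So $|Z|\le s$ in both cases.

It suffices to find disjoint paths from $x_i$ to $z_i$ with interiors in $V$. We call $x_i$ and $z_i$ \textbf{terminals}, and each is the \textbf{partner} of the other. Put $N_i=N^+(x_i)\cap V$ and $M_i=N^-(z_i)\cap V$. Then
\begin{equation}\label{deg}
|N_i|\ge(14s+297)k,\qquad\text{and}\qquad |M_i|\ge297k\ \text{ unless } z_i\in U.
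\end{equation}

Form a network from $D\langle V\rangle$ by adding the terminals, new vertices $\sigma,\tau,\omega,\rho_1,\ldots,\rho_s$, and the following arcs:
\begin{itemize}
\item all arcs from $\sigma$ to $U$, and from $U'\cap V$ to $\tau$;
\item for $i\in[k]$, all arcs from $x_i$ to $N_i$ and from $M_i$ to $z_i$, and the arcs $z_i\omega$ and $\omega x_i$;
\item for $j\in[s]$, the arcs $\omega\rho_j$ and $\rho_j\tau$.
\end{itemize}
Note that each vertex of $U$ lies in $V$ or is some $z_i$. The vertices $\sigma,\tau,\omega$ have infinite capacity, and the others have capacity $1$. The vertices of $V\cup\{\omega\}$ have cost $1$, and the others have cost $0$.

\begin{claim}
The network has a flow of value $k+1$.
\end{claim}
\begin{proof}
Otherwise, some set $S$ of at most $k$ vertices of capacity $1$ separates $\sigma$ from $\tau$. One path of $\mathcal Q$ avoids $S$, and it cannot be the path to $u'$. So $\omega$ can be reached from $\sigma$ while avoiding $S$. Now fix $u\in U$. In $D\setminus Y$ there are $k+1$ disjoint paths from $X\cup\{u\}$ to $U'$, and at least $k+1-s$ of them avoid $Z$. The set $S$ must meet each of these paths and contain every $\rho_j$. Thus $|S|\ge k+1$, a contradiction.
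\end{proof}

Take an integral flow of value $k+1$ and minimum cost. Every cycle has positive cost, so the flow consists of $k+1$ paths that share no vertices other than $\sigma,\tau,\omega$. Their maximal subpaths inside $V$ are the \textbf{lanes}, and $F$ denotes the set of vertices on lanes. A terminal is \textbf{used} if it carries flow.

There are three kinds of lanes. A used $x_i$ has a lane from $N_i$ to $U'$, called an \textbf{$x$-lane}. A used $z_i\notin U$ has a lane from $U$ to $M_i$, called a \textbf{$z$-lane}. A flow path that avoids $\omega$ gives a \textbf{through lane} from $U$ to $U'$. Since $|U|=k+1$, a terminal $z_i\in U$ receives its flow from $\sigma$, so it is used and has no lane.

Let $c$ be the number of pairs $(x_i,z_i)$ with neither terminal used. Let $g$ be the number with only $x_i$ used, and $g'$ the number with only $z_i$ used. Counting the flow through $\omega$ shows that
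\begin{equation}\label{count}
g\le g'\le g+s,\qquad\text{and there are exactly } c+g+1 \text{ through lanes.}
\end{equation}

Apply Lemma \ref{dual}, shifting the values so that $\alpha(\omega)=0$ and $\beta(\omega)=1$. For $v\in V$, put $I(v)=[\alpha(v),\beta(v)]$. The lemma gives the following properties.
\begin{itemize}
\item[(P1)] For $v\in V$ we have $\beta(v)\ge\alpha(v)+1$, with equality if $v\notin F$.
\item[(P2)] If $u,v\in V$ and $\alpha(v)>\beta(u)$, then $u$ does not dominate $v$, and hence $v\to u$.
\item[(P3)] Along a lane, $\beta(v)=\alpha(v^+)$. The intervals on a $z$-lane lie in $(-\infty,0]$, and those on an $x$-lane lie in $[1,\infty)$. Hence, for each integer $p$, at most $k+1$ vertices $v\in F$ have $[p,p+1]\subseteq I(v)$.
\item[(P4)] If $x_i$ is unused, then $\alpha\le1$ on $N_i$. Otherwise the first vertex of its lane maximizes $\alpha$ on $N_i$. If $z_i$ is unused, then $\beta\ge0$ on $M_i$. If $z_i$ has a lane, then the last vertex of that lane minimizes $\beta$ on $M_i$.
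\end{itemize}

Most notions below have a left and a right version, and we usually state only the left one. Its \textbf{mirror image} is obtained by reversing all arcs, reflecting the line by $p\mapsto1-p$, and exchanging $x_i,N_i,U$ with $z_i,M_i,U'$.

\medskip\noindent\textbf{Step 2. The two ends.}
Let $\theta$ be the least integer for which $B=\{v\in V:\beta(v)\le\theta\}$ has at least $28k$ vertices. Its mirror image $\theta'$ is the greatest integer for which at least $28k$ vertices of $V$ have $\alpha\ge\theta'$. Fewer than $28k$ vertices have $\beta\le\theta-1$, and $28k+4(k+1)\le34k$. So (P3) gives
\begin{equation}\label{ends}
\begin{aligned}
&|\{v\in F:\alpha(v)\le\theta+2\}|\le34k,\\
&|\{v\in F: v^- \text{ exists and } \alpha(v^-)\le\theta+1\}|\le34k.
\end{aligned}
\end{equation}

The left end is \textbf{thin} if fewer than $90k$ vertices of $V\setminus F$ have $\alpha\le\theta$, and \textbf{thick} otherwise. If it is thin, the \textbf{left-good} vertices are the vertices $v\in V$ with $\alpha(v)>\theta$. If it is thick, they are the vertices of $V\cup X$ with at least $90k$ out-neighbours in
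\[
B^*=\{v\in V\setminus F:\alpha(v)\le\theta+1\}.
\]
In both cases we have the following.
\begin{itemize}
\item[(G1)] Every $v\in V$ with $\alpha(v)\ge\theta+2$ is left-good.
\item[(G2)] If $x_i$ is not left-good, then fewer than $90k$ vertices of $N_i\setminus F$ are not left-good. If in addition $x_i$ has a lane, then the first vertex of that lane is left-good.
\end{itemize}
To see this, let $p=\theta$ in the thin case and $p=\theta+1$ in the thick case. Every vertex with $\alpha>p$ is left-good, by (P1) and (P2). If $x_i$ is not left-good, then fewer than $90k$ vertices of $N_i\setminus F$ have $\alpha\le p$. By (\ref{deg}) and (\ref{ends}), some vertex of $N_i$ then has $\alpha>p$, and (P4) gives the last assertion.

\textbf{Right-good} vertices are defined by the mirror image. We add a \textbf{left virtual arc} from each left-good vertex to each vertex of $U$, and a \textbf{right virtual arc} from each vertex of $U'$ to each right-good vertex.

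\begin{claim}\label{virtual}
It suffices to find disjoint paths from $x_i$ to $z_i$, $i\in[k]$, which have their interiors in $V$, may use virtual arcs, and satisfy the following conditions.
\begin{itemize}
\item[(i)] Each path has at most two virtual arcs. In total, at most $2k$ interior vertices lie outside $F$.
\item[(ii)] If the left end is thin, then the second vertex of each path is left-good. If the right end is thin, then the penultimate vertex of each path with more than one interior vertex is right-good.
\end{itemize}
\end{claim}
\begin{proof}
If the left end is thin, then the second vertex of each path dominates $B$. On each path meeting $B$, we jump from the second vertex directly to the last vertex in $B$. Now every path has at most one vertex in $B$, and the penultimate vertices have not changed. If the right end is thin, we then do the mirror operation. It is not needed on paths with at most one interior vertex.

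Next we replace the virtual arcs one at a time, inserting at most two new vertices of $V$ for each. By symmetry, consider a left virtual arc $vu$. Let $W$ consist of $Z$ and all current interior vertices. Let $W_0\subseteq W$ consist of $Z$, the interior vertices outside $F$, and the vertices inserted so far. Then $|W_0|\le k+2k+(4k-2)=7k-2$. Put $p=\theta$ in the thin case and $p=\theta+2$ in the thick case, and let
\[
m=|Z|+|\{w\in W\cap V:\alpha(w)\le p\}|.
\]

In the thin case, a vertex of $W\setminus W_0$ counted by $m$ lies in $B$ or has $[\theta,\theta+1]$ in its interval. So $m\le(7k-2)+k+(k+1)=9k-1$. Let $K=B\setminus(W\cup U)$. Then $|K|\ge28k-m-(k+1)>2m$.

In the thick case, (\ref{ends}) gives $m\le41k-2$. Let $K=(N^+(v)\cap B^*)\setminus(W_0\cup U)$. Then $|K|\ge82k+1>2m$.

In both cases $K$ avoids $W\cup U$, the vertex $v$ dominates $K$, and $\beta\le p$ on $K$. Let $b\in K$ be given by Lemma \ref{king} in $T$. If $b\to u$, use the path $vbu$. Otherwise more than $m$ vertices $w$ of $H$ satisfy $b\to w\to u$. By (P2), each of them lies in $Z$ or has $\alpha(w)\le p$. So one of them lies outside $W$, and we use the path $vbwu$.
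\end{proof}

\noindent\textbf{Step 3. Requests, marks and chains.}
The \textbf{span} of an interior vertex $v$ of a lane is the interval
\[
J(v)=I(v^-)\cup I(v)\cup I(v^+).
\]
We denote its left end by $\ell(v)=\alpha(v^-)$. This value strictly increases along a lane. By (P3),
\begin{equation}\label{four}
\text{each point lies in the spans of at most four vertices of any one lane.}
\end{equation}
Call $v$ \textbf{regular} if $J(v)\subseteq[\theta+2,\theta'-2]$ and $J(v)$ does not contain $[0,1]$. In this case $v^-,v,v^+$ are all left-good and right-good, by (G1) and its mirror image. The lanes have at most $2(2k+1)\le5k$ ends, and at most $3(k+1)\le5k$ spans contain $[0,1]$. With (\ref{ends}) and its mirror image, this shows that at most $78k$ vertices of $F$ are not regular.

A lane is \textbf{idle} if it belongs to a terminal whose partner is also used, and \textbf{active} otherwise. The \textbf{left lanes} are the through lanes and the active $z$-lanes. The \textbf{right lanes} are the through lanes and the active $x$-lanes. There are at most $k+1$ of each.

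Consider an unused $x_i$. If it is left-good, we call $x_i$ its own \textbf{port}. If not, suppose that $N_i$ has at least $2k$ left-good vertices, each of which is outside $F$ or is a regular vertex of an idle lane. Then we choose one of them as the port of $x_i$. We treat the unused $z_i$ by the mirror image, and choose all ports to be distinct.

The unused terminals that still have no port are the \textbf{requests}. Those among the $x_i$ are left requests, and those among the $z_i$ are right requests. The \textbf{candidates} of a left request $x_i$ are the regular vertices of $N_i$ on active lanes. By (G2), at most $90k+78k+2k$ vertices of $N_i$ are not candidates. So (\ref{deg}) gives
\begin{equation}\label{cand}
\begin{aligned}
&\text{each left request has at least } (14s+127)k \text{ candidates,}\\
&\text{each right request has at least } 127k \text{ candidates.}
\end{aligned}
\end{equation}
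By (P4), left candidates have their spans in $(-\infty,0]$, so they lie on left lanes. Right candidates have their spans in $[1,\infty)$. In particular, a left and a right candidate are never equal or consecutive on a lane.

We shall \textbf{mark} some candidates. Each mark is a \textbf{cut} or an \textbf{entry}. A cut will be removed from its lane. An entry is \textbf{owned} by a request, which will join the lane at that vertex. Our aim is that every request be \textbf{served} by a mark among its own candidates. The following terms refer to the current state of the marking.
\begin{itemize}
\item A terminal is \textbf{direct} if it is used or owns an entry. An unserved request is \textbf{blocked} if its partner is direct, and \textbf{free} otherwise.
\item A left candidate is \textbf{available} if it is not a mark, is not next to a mark on its lane, and does not come after a left entry on its lane.
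\item A through lane is \textbf{open} on the left if it has no left mark and no right entry. All other left lanes are \textbf{closed} on the left.
\end{itemize}
There is one extra rule, which has no mirror image. If $g=0$, then the lane $P^*$ containing the first right mark to be created (if there is one) is also closed on the left.

A left \textbf{chain} is a sequence of left marks in which each span is strictly left of the previous span, and all marks after the first are cuts. It is \textbf{rooted} if its first mark is an entry. Each mark will belong to exactly one chain.

Let $\mathcal R$ be a set of left requests and $\mathcal L$ a set of left lanes. To \textbf{run} a chain for $\mathcal R$ on $\mathcal L$, we repeat the following operation for as long as possible. Consider the available candidates of unserved requests in $\mathcal R$ that lie on lanes of $\mathcal L$ and whose spans are strictly left of the span of the last mark of the chain. (The last condition is void for an empty chain.) Choose one of them, $v$, with $\ell(v)$ maximum. Mark $v$ as a cut, let it serve one unserved request in $\mathcal R$ of which it is a candidate, and append it to the chain.

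\begin{claim}\label{greedy}
Consider a run for $\mathcal R$ on $\mathcal L$, which may be interrupted after creating a mark. Let $w_0$ be the last mark of the chain before the run, if there is one, and let $w_1,\ldots,w_q$ be the new marks. Let $v$ be a candidate of some $x\in\mathcal R$ on a lane of $\mathcal L$. Suppose that after the run $x$ is unserved and $v$ is available, and that $\ell(v)\le\ell(w_0)$ if $w_0$ exists. Then either $J(v)$ contains some $\ell(w_j)$, or the run was interrupted and $J(v)$ is strictly left of $J(w_q)$.
\end{claim}
\begin{proof}
The vertex $v$ was available throughout the run. If $w_0$ does not exist, then $w_1$ exists and $\ell(w_1)\ge\ell(v)$. So in either case there is a largest $j$ with $\ell(w_j)\ge\ell(v)$. If $\ell(w_j)\notin J(v)$, then $J(v)$ is strictly left of $J(w_j)$, so $v$ was a possible next choice. Unless the run was interrupted at $w_j$, it follows that $w_{j+1}$ exists and $\ell(w_{j+1})\ge\ell(v)$. This contradicts the choice of $j$.
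\end{proof}

\noindent\textbf{Step 4. The marking procedure.}
Put $r=\max\{0,\lceil g/4\rceil-1\}$. Then
\begin{equation}\label{r}
g\le4r+4,\qquad\text{and}\qquad 4r+2\le g+1\ \text{ if } g\ge1.
\end{equation}
Each side takes turns numbered $0,1,\ldots,k+1$. The sides alternate, and the right side moves first. We describe and analyse the left side. \emph{Throughout this step, the right side is the mirror image with $s$ replaced by $0$.} This agrees with (\ref{count}) and (\ref{cand}).

\smallskip\noindent\textbf{Turn $0$.}
\begin{itemize}
\item[(a)] Choose $4r$ blocked requests, or all of them if there are fewer. Divide them into at most $r$ groups of size at most four. For each group, run a new chain on all left lanes.
\item[(b)] Run a new chain $C_0$ for all unserved requests on all left lanes. Interrupt the run as soon as it serves a free request, say by the cut $v_0$. If this happens, consider the left candidates on open lanes whose spans are strictly left of $J(v_0)$. If there are any, choose one with $\ell$ maximum. Mark it as an entry owned by the request that $v_0$ serves, and let it start a new chain $C_0'$.
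\end{itemize}

\noindent\textbf{Turn $t\ge1$.}
\begin{itemize}
\item[(a)] All blocked requests that have not been tried before are now said to be \textbf{tried}. If $C'_{t-1}$ exists, run it for these requests on the lanes that are open at the start of this turn.
\item[(b)] Do the following twice, as far as possible. Among the candidates of free requests on open lanes, choose one with $\ell$ maximum. Mark it as an entry, which serves and is owned by a free request of which it is a candidate. The first entry starts a new chain $C_t$, and the second starts a new chain $C'_t$.
\end{itemize}

The sets of free requests and of open lanes only shrink. So if part (b) of a turn $t\ge1$ creates no entry, then no later turn of that side does. As each side has at most $k$ requests, neither side creates an entry in turn $k+1$.

Let $\mathcal L_0$ be the set of left lanes that are closed at the end of part (a) of turn $1$. For $t\in[k]$, let $\mathcal L_t$ be the set of lanes that become closed between the start of part (b) of turn $t$ and the end of part (a) of turn $t+1$. In this period each side creates at most two entries. The right entries block at most two left requests, so at most two left cuts are made. Hence $|\mathcal L_t|\le6$.

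Before turn $1$, the other side has created at most three entries, so at most $g+s+3$ requests have been blocked. Thus $\mathcal L_0$ consists of at most $g+s$ lanes that are not through lanes, at most $g+s+3$ lanes with cuts serving blocked requests, the lane of $v_0$, at most four lanes with entries, and $P^*$ if $g=0$. By (\ref{r}), we get $|\mathcal L_0|\le8r+2s+16$.

\smallskip\noindent\textbf{Final phase.}
After all turns, divide $\mathcal L_0$ into one group of at most $2s+16$ lanes and $r$ groups of at most eight lanes. Assign the first group to $C_0$, and each of the others to a new chain. For $t\in[k]$, assign $\mathcal L_t$ to $C_t$ if that chain exists. Run these chains one after another, each for all unserved requests and on the lanes assigned to it.

\begin{claim}\label{served}
Every request is served.
\end{claim}
\begin{proof}
First, part (a) of turn $0$ serves all the requests chosen there. Indeed, there are no left entries yet. So by Claim \ref{greedy} and (\ref{four}), a request missed by its run would have at most $3k+12(k+1)$ candidates, contrary to (\ref{cand}).

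Now suppose that a left request $x$ is never served. Every left mark serves its own request, except for the entry of turn $0$. So there are at most $k$ left marks. If $x$ is tried, let this happen in turn $t+1$. Otherwise $x$ is free throughout, and we put $t=k$. In both cases $x$ is free during turns $1,\ldots,t$.

Let $\Pi$ be the set of points $\ell(w)$, where $w$ is a mark of $C_0$ created in turn $0$ or, if $x$ is tried, a mark of $C'_t$. We claim that $|\Pi|\le s+9$. By (\ref{r}), at most $s+5$ requests are blocked at the start of part (b) of turn $0$, so $C_0$ receives at most $s+6$ marks in that turn. If $t\ge1$, then $C'_t$ has at most three marks. If $t=0$, the marks in question are $v_0$, one entry, and at most $s+7$ cuts serving blocked requests. This proves the bound.

Let $A$ be the set of candidates of $x$ that are neither marks nor next to marks at the end of the procedure, and whose spans avoid $\Pi$. By (\ref{four}) and (\ref{cand}),
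\begin{equation}\label{A}
|A|\ge(14s+127)k-3k-4(k+1)(s+9)\ge(8s+70)k.
\end{equation}
Take any $v\in A$, and let $P$ be its lane. By Claim \ref{greedy}, the run of $C_0$ in turn $0$ was interrupted, and $J(v)$ is strictly left of $J(v_0)$. So $v$ is a possible choice of entry in turns $0,\ldots,t$ for as long as $P$ is open. This gives the following.
\begin{itemize}
\item[$(*)$] If $P$ is open when we attempt to choose a left entry in one of the turns $0,\ldots,t$, then an entry $e$ is chosen, and $\ell(e)\ge\ell(v)$.
\end{itemize}

We next show that $P\in\mathcal L_j$ for some $j\le t$. If $x$ is never tried, this holds because turn $k+1$ creates no entry. Suppose that $x$ is tried and that $P$ is open at the start of turn $t+1$. By $(*)$, the chain $C'_t$ exists and its entry $e$ has $\ell(e)\ge\ell(v)$. The vertex $v$ stays available during the run of $C'_t$. So $J(v)$ meets $\Pi$ by Claim \ref{greedy}, contradicting $v\in A$.

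It follows that a left entry on $P$, if there is one, was chosen in one of the turns $0,\ldots,t$. By $(*)$, it comes after $v$. Thus $v$ remains available to the end of the procedure.

Consider now the final phase. If $j=0$, then $P$ is assigned to a new chain or to $C_0$, whose last mark $v_0$ has $\ell(v_0)>\ell(v)$. If $j\ge1$, then by $(*)$ the chain $C_j$ exists, and its entry $e$ has $\ell(e)\ge\ell(v)$. In every case Claim \ref{greedy} shows that $J(v)$ contains $\ell(w)$ for some mark $w$ of the chain to which $P$ is assigned.

There are at most $k$ left marks, and at most $2s+16$ lanes are assigned to any chain. So (\ref{four}) gives $|A|\le4(2s+16)k=(8s+64)k$, contradicting (\ref{A}).
\end{proof}

\noindent\textbf{Step 5. Rerouting and linking.}
We record what the procedure guarantees. No two marks are consecutive on a lane. No left mark comes after a left entry on its lane, and the mirror statement holds on the right. The entries lie on distinct through lanes. Their owners belong to distinct pairs, in which neither terminal is used. Finally, each side has at most $2r+1$ unrooted chains.

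The \textbf{left part} of a left lane is its initial segment formed by the vertices with $\beta\le0$. It contains $v^-,v,v^+$ for every left mark $v$ on that lane. Form a digraph $\Gamma$ from the union of the left parts as follows. Delete every left cut, and delete the arc $e^-e$ for every left entry $e$. Then, whenever $w$ directly follows $v$ in a left chain, add the arc $v^-w^+$. This is an arc of $D$ by (P2), because $J(w)$ is strictly left of $J(v)$.

All in-degrees and out-degrees in $\Gamma$ are at most one. If a lane $P$ has a non-empty left part, then the last vertex of this part lies in $\Gamma$ and has out-degree zero there. So it is the last vertex of a path component $Q_P$ of $\Gamma$, and these components are distinct for different lanes. If $P$ has a left entry $e$, then $Q_P$ follows $P$ from $e$, because there is no left mark after $e$. Every other $Q_P$ starts at a vertex of in-degree zero that is not an entry. Such a vertex lies in $U$, or is $w^+$ for the first mark $w$ of an unrooted chain. In the second case we call $P$ \textbf{broken on the left}. Note that $w^+$ is right-good.

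Replace each non-empty left part by $Q_P$, and do the mirror operation on the right. Each active lane $P$ becomes a path $\widetilde P$ of $D$. These paths are disjoint, use only vertices of active lanes, and avoid all cuts. They have the following properties and their mirror images.
\begin{itemize}
\item If $P$ is an $x$-lane, then $\widetilde P$ has the same first vertex as $P$.
\item If $P$ has a left entry, then $\widetilde P$ starts at that entry.
\item In all other cases $\widetilde P$ starts in $U$, unless $P$ is broken on the left, when it starts at a right-good vertex.
\end{itemize}
Call a lane \textbf{defective} if it is broken on either side.

\begin{claim}\label{defect}
We may assume that at most $g+1$ lanes are defective, provided that we make no further use of $\widetilde P$ for defective through lanes $P$ without an entry.
\end{claim}
\begin{proof}
At most $4r+2$ lanes are defective, so for $g\ge1$ the claim follows from (\ref{r}). Let $g=0$. Then $r=0$, and at most one lane is broken on each side. Suppose that two different lanes are broken.

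The first right mark $w$ to be created is the first mark of the right chain $C_0$, and it minimizes $\beta(w^+)$ over all right candidates. So no right mark precedes $w$ on its lane $P^*$. Hence $P^*$ is the lane broken on the right, and $\widetilde{P^*}$ ends at $w^-$. As $g=0$, it is a through lane. It has no entry, since it was closed on both sides when $w$ was marked. It is not broken on the left, so $\widetilde{P^*}$ starts in $U$.

Let $P$ be the lane broken on the left, so that $\widetilde P$ starts at $v^+$ for a left mark $v$. Since $\alpha(w^-)\ge1>\beta(v^+)$, we have $w^-\to v^+$. Prefix $\widetilde{P^*}$ to $\widetilde P$. The new path $\widetilde P$ starts in $U$, so only $P^*$ remains defective.
\end{proof}

For each request that owns no entry, let its port be the cut that serves it, which exists by Claim \ref{served}. Now every $x_i$ that is not direct equals or dominates its port, and that port is left-good. The mirror statement holds for the $z_i$. The ports are distinct and avoid all the paths $\widetilde P$.

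Call a through lane \textbf{spare} if it has no entry and is not defective. For a spare lane $P$, the path $\widetilde P$ goes from $U$ to $U'$. With two virtual arcs, it therefore joins any left-good vertex to any right-good vertex. We link each pair $(x_i,z_i)$ as follows.

\begin{enumerate}
\item \emph{Neither terminal is direct.} Join the port of $x_i$ to the port of $z_i$ through a spare lane.

\item \emph{Only $x_i$ is direct.} Let $P$ be its $x$-lane or the lane of its entry. Then $x_i$ dominates the first vertex of $\widetilde P$, unless this is the entry $e$ of turn $0$. In that case $x_i\to v_0\to e$ by (P2). Follow $\widetilde P$ to its end. If $P$ is not defective, this end lies in $U'$, and we take a virtual arc to the port of $z_i$. Otherwise this end is left-good, and we reach the port of $z_i$ through a spare lane.

\item \emph{Only $z_i$ is direct.} If $z_i\in U$, take the virtual arc from the port of $x_i$ to $z_i$. Otherwise use the mirror image of case 2.

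\item \emph{Both terminals are direct.} Then both are used. Let $f$ be the first vertex of the idle lane of $x_i$. If $z_i\notin U$, let $f'$ be the last vertex of its idle lane. Then $x_iff'z_i$ is a path, by (P2) and (P3). If $z_i\in U$, then $x_i$ or $f$ is left-good by (G2), and we use $x_iz_i$ or $x_ifz_i$ accordingly, the last arc being virtual. The vertices $f,f'$ are not regular, so they are not ports.
\end{enumerate}

Suppose that there are $b$ entries in total. Then $c-b$ pairs fall under case 1, while by (\ref{count}) there are $c-b+g+1$ through lanes without an entry. Each defective lane either is one of these lanes or creates one extra demand for a spare lane in case 2 or 3. By Claim \ref{defect}, we can give a different spare lane to each pair that needs one. The resulting $k$ paths are disjoint.

It remains to check the conditions of Claim \ref{virtual}. Each path has at most two virtual arcs, and the only interior vertices outside $F$ are ports, so (i) holds. If the left end is thin, then no $x_i$ is left-good. So each second vertex is the port of $x_i$, a mark, or the first vertex of an $x$-lane, and it is left-good by the choice of ports, (G1) and (G2). The mirror argument applies at the right end, except to paths with $z_i\in U$, and those have at most one interior vertex. Thus (ii) holds, and Claim \ref{virtual} completes the proof of Theorem \ref{main3}. \hfill$\square$

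\end{document}
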